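\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
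\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Dissipative limiting absorption principle]{A short proof of the limiting absorption principle for dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Royer's uniform limiting absorption principle for dissipative operators. Between two spectral projections of the conjugate operator, the resolvent is given by an exact complex scaling formula with a single remainder, which can be absorbed. The weighted estimates, their H\"older continuity and the estimates in Besov spaces all follow from this formula.
\end{abstract}

\maketitle

\section{Introduction}

The problem behind this note is the Helmholtz equation with variable absorption:
\begin{equation}\label{helmholtz}
\big(-h^2\Delta+V_1(x)-ihV_2(x)-E\big)u_h=S_h .
\end{equation}
It describes a time-harmonic wave, such as a laser beam, in a medium which refracts it through $V_1$ and damps it through $V_2\geq0$. The small parameter $h$ is proportional to the wave length. A constant $V_2$ merely shifts the spectral parameter. In general, the outgoing solution has to be obtained from a boundary value of the resolvent of a non-selfadjoint operator, with control of the dependence on $h$.

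J.~Royer treated this question by means of an abstract theorem, the main result of \cite{royer10} (theorem 2.3 there). It concerns a dissipative operator $H=H_0-iV$ and a selfadjoint operator $A$ such that $i[H_0,A]+C_VV\geq\alpha>0$ on a spectral subspace of $H_0$. For $s>\frac12$, $\Im z>0$ and $\Re z$ in the corresponding energy range, it gives:
\[
\nr{\jp A^{-s}(H-z)^{-1}\jp A^{-s}}\leq\frac c\alpha ,\qquad\text{where }\jp x=(1+x^2)^{\frac12},
\]
together with a H\"older estimate in $z$ and the existence of boundary values. Our purpose is to give a simpler proof of this theorem. We do not return to its application to \eqref{helmholtz}.

The proof in \cite{royer10} adapts the method of E.~Mourre \cite{mourre81}. With $B=i[H,A]$, it deforms $H$ into $H-i\e\phi(H_0)(B+C_VV)\phi(H_0)$, uses the weights $\jp A^{-s}\jp{\e A}^{s-1}$, and arrives at a singular nonlinear differential inequality, solved by a lemma from \cite{jmp84}. The extension to form perturbations \cite{royer16} starts from the same deformation (see also \cite{bg10} for a non-selfadjoint theory with a global positivity assumption). For selfadjoint operators there are proofs without deformation \cite{gj07,gerard08}, which rely instead on commutator expansions for functions of $A$.

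In section \ref{sec-abstract} we use $G(\e)=(H-i\e B-z)^{-1}$, with no energy cut-off and no term $C_VV$, and we replace the weights by the spectral projections $\Pi_N$ of $A$ on $\{\jp A\leq N\}$. The exponentials $e^{\pm\e A}$ are bounded on the range of $\Pi_N$, and we have exactly:
\begin{equation}\label{intro-formula}
\frac d{d\e}\,\Pi_Me^{\e A}G(\e)e^{-\e A}\Pi_N=-\e\,\Pi_Me^{\e A}G(\e)\,i[B,A]\,G(\e)e^{-\e A}\Pi_N .
\end{equation}
The factor $\e$ cancels the singularity of the quadratic estimate for $G(\e)$. Integrating over an interval of length about $1/N$, we get an inequality $X\leq cN/\alpha+X/2$ for $X=\max_\e\nr{\Pi_NG(\e)\Pi_N}$. The rest follows by inserting this bound back into \eqref{intro-formula}, and the exponent $s$ only appears in a final integration over $M$ and $N$. In section \ref{sec-besov} we observe that the Besov estimate, which needs a separate argument in \cite[\S5]{royer10}, has been proved on the way.

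The ingredients are classical. The deformation and the quadratic estimate are due to Mourre. Deformations without energy cut-off, which approximate $e^{-\e A}He^{\e A}$ so that $G'+[A,G]$ is small, belong to the selfadjoint theory of Amrein, Boutet de Monvel, Georgescu and Sahbani (\cite[ch.~7]{abg96}, \cite{bgs97}; see \cite{kruse26} for unitary operators). This is the work closest to ours, and section \ref{sec-quad} is a dissipative version, uniform in $\alpha$, of their basic estimate. Conjugation by $e^{\e A}$ on analytic vectors is the idea of Aguilar and Combes \cite{ac71}, and the one-sided weight $\one_{\R_-}(A)e^{\e A}$ is used in \cite{jmp84} and \cite[\S5]{royer10}. Decompositions along the spectrum of $A$ appear in \cite{mourre83,jp85}. Our contribution is to see that the damping already present in $H$ pays for the term $C_VV$, and that no singular differential inequality arises if the blocks $\Pi_M(H-z)^{-1}\Pi_N$ are estimated first.

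\section{Complex scaling for a family of dissipative operators}\label{sec-abstract}

Besides elementary operator theory we use two standard facts.
\begin{itemize}
\item The Heinz inequality \cite{heinz51}: if $S,T$ are nonnegative selfadjoint operators with $\Dc(T)\subset\Dc(S)$ and $\nr{Su}\leq\nr{Tu}$ on $\Dc(T)$, then $S^{1/2}$ and $T^{1/2}$ satisfy the same two relations.
\item A weakly continuous group of bounded operators on a Banach space is strongly continuous \cite[theorem I.5.8]{en00}.
\end{itemize}

\subsection{Conjugate families}

Let $\Hc$ be a Hilbert space, with scalar product linear in the first variable. For $h\in\,]0,1]$ let $H_h=H_0^h-iV_h$, where $H_0^h$ is selfadjoint on a fixed domain $\Dc_H$ and $V_h\geq0$ is selfadjoint on a domain containing $\Dc_H$. We suppose that for some $a\in[0,1[$ and $b\geq0$ independent of $h$:
\begin{equation}\label{rel-bound}
\forall u\in\Dc_H,\quad\nr{V_hu}\leq a\Vert H_0^hu\Vert+b\nr u .
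\end{equation}
The space $\Dc_H$ carries the norm $\nr u_{\Gamma_h}=\Vert H_0^hu\Vert+\nr u$. Let $A_h$ be selfadjoint on $\Dc_A$. If $T$ is symmetric on $\Dc_H$, then $[T,A_h]$ denotes the form $\ip{A_hu}{Tv}-\ip{Tu}{A_hv}$ on $\Dc_H\cap\Dc_A$. This notation extends to complex linear combinations of such operators.

\begin{definition}\label{def-conj}
Let $J\subset\R$ be an open interval and $\alpha_h\in\,]0,1]$. We call $(A_h)$ a conjugate family for $(H_h)$ on $J$ with bounds $(\alpha_h)$ if there are $C,C_V\geq0$ such that for every $h$:
\begin{enumerate}[(a)]
\item The group $e^{itA_h}$ preserves $\Dc_H$, and $\sup_{\abs t\leq1}\Vert e^{itA_h}u\Vert_{\Gamma_h}<\infty$ for each $u\in\Dc_H$.
\item The forms $i[H_0^h,A_h]$ and $i[V_h,A_h]$ are represented by symmetric operators $B_0^h$ and $B_1^h$ defined on $\Dc_H$, with:
\[
\Vert B_0^hu\Vert+\Vert B_1^hu\Vert\leq C\sqrt{\alpha_h}\nr u_{\Gamma_h}.
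\]
\item For $j\in\{0,1\}$ and $u,v\in\Dc_H\cap\Dc_A$:
\[
\big\vert\big\langle[B_j^h,A_h]u,v\big\rangle\big\vert\leq C\alpha_h\nr u_{\Gamma_h}\nr v_{\Gamma_h}.
\]
\item In the sense of forms on $\Dc_H$:
\[
\one_J(H_0^h)\,(B_0^h+C_VV_h)\,\one_J(H_0^h)\geq\alpha_h\one_J(H_0^h).
\]
\end{enumerate}
\end{definition}

These conditions are all contained in \cite[definition 2.1]{royer10}. That definition has a few more requirements which we will not need, notably that $[V_h,A_h]$ also satisfies the bound in (c).

We fix such a family and a compact interval $I\subset J$, and set $\C_{I,+}=\{z\in\C:\Re z\in I,\ \Im z>0\}$. The index $h$ is dropped outside the statements of the theorems. The letter $c$ denotes constants which depend only on $a,b,C,C_V,I,J$, and later on the exponents $s,\theta$. The norm of $\Lc(\Hc,\Dc_H)$ is also written $\nr\cdot_\Gamma$. Finally we put $B=B_0-iB_1$, so that $B=i[H,A]$.

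\subsection{Quadratic estimates}\label{sec-quad}

We begin by removing the spectral projections from assumption (d).

\begin{lemma}\label{lem-mourre}
There is a constant $\kappa>0$, independent of $h$, such that for $z\in\C_{I,+}$, $u\in\Dc_H$ and $T_\pm=H_0-\Re z\mp i(V+\Im z)$:
\begin{equation}\label{global}
\kappa\alpha\nr u_\Gamma^2\leq\ip{B_0u}u+c\ip{Vu}u+c\nr{T_\pm u}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho^2=\ip{Vu}u+\nr{T_\pm u}^2$, $\Lambda=1+\abs{H_0}$, $v=\one_J(H_0)u$ and $w=u-v$. By \eqref{rel-bound} and the Heinz inequality, $\Vert V^{1/2}\Lambda^{-1/2}\Vert\leq c$. Since $1+\abs t\leq c\abs{t-z}$ for $t\in\R\setminus J$, we get:
\[
\nr w+\Vert V^{1/2}w\Vert\leq c\Vert\Lambda^{1/2}w\Vert\leq c\Vert\Lambda^{-1/2}(T_\pm\pm iV)u\Vert\leq c\rho .
\]
In particular $\ip{Vv}v\leq c\rho^2$. As $\ip{B_0v}v=\ip{B_0u}u-\ip{B_0u}w-\ip w{B_0v}$, assumptions (d) and (b) give:
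\[
\alpha\nr v^2\leq\ip{B_0u}u+c\sqrt\alpha\nr u_\Gamma\rho+c\rho^2 .
\]
On the other hand $\Im z\nr u\leq\nr{T_\pm u}$, so \eqref{rel-bound} implies $\nr u_\Gamma\leq c(\nr{T_\pm u}+\nr u)$. Hence $2\kappa\nr u_\Gamma^2\leq\nr v^2+\rho^2$ for some constant $\kappa>0$. We multiply this by $\alpha\leq1$ and conclude with $c\sqrt\alpha\nr u_\Gamma\rho\leq\kappa\alpha\nr u_\Gamma^2+c^2\rho^2/(4\kappa)$.
\end{proof}

\begin{proposition}\label{prop-quad}
There is $\e_0\in\,]0,1]$, independent of $h$, such that for $z\in\C_{I,+}$ and $\e\in[0,\e_0]$ the inverse:
\[
G_z(\e)=(H-i\e B-z)^{-1}
\]
exists and belongs to $\Lc(\Hc,\Dc_H)$, as does $G_z(\e)^*$. If $\e>0$, $G$ is either of these two operators and $\Pi$ is an orthogonal projection, then:
\begin{align}
\nr G_\Gamma&\leq\frac c{\alpha\e},\label{apriori}\\
\alpha\e\nr{G\Pi}_\Gamma^2&\leq c\,\big(1+\nr{\Pi G_z(\e)\Pi}\big).\label{quad}
\end{align}
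\end{proposition}

\begin{proof}
Consider on $\Dc_H$ the operators $L_\pm=T_\pm-\e B_1\mp i\e B_0$, so that $L_+=H-i\e B-z$. For $\e_0$ small, $L_\pm-H_0$ has $H_0$-bound less than $1$, and a Neumann series inverts $L_\pm\mp i\tau$ for large $\tau$. Since $\ip{L_+u}v=\ip u{L_-v}$, the two inverses are adjoint to each other, and therefore $L_\pm^*=L_\mp$.

Taking imaginary parts, and using (b), we have:
\[
\ip{Vu}u+\e\ip{B_0u}u\leq\abs{\ip{L_\pm u}u},\qquad\nr{T_\pm u}\leq\nr{L_\pm u}+C\e\sqrt\alpha\nr u_\Gamma .
\]
We multiply \eqref{global} by $\e$. For $\e_0$ small, the term $c\e\ip{Vu}u$ is at most $\ip{Vu}u$, and the term $c\e^3\alpha\nr u_\Gamma^2$ is absorbed by the left-hand side. This leaves:
\begin{equation}\label{coercive}
\alpha\e\nr u_\Gamma^2\leq c\,\big(\abs{\ip{L_\pm u}u}+\nr{L_\pm u}^2\big).
\end{equation}
As $\alpha\e\leq1$, it follows that $\alpha\e\nr u_\Gamma\leq c\nr{L_\pm u}$. For $\e=0$ we have instead $\Im z\nr u\leq\nr{L_\pm u}$. So the closed operator $L_+$ and its adjoint are both bounded below, hence both invertible, and \eqref{apriori} holds. Finally \eqref{quad} is \eqref{coercive} for $u=G\Pi f$ with $\nr f=1$.
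\end{proof}

\subsection{The scaling formula}

By (a), the closed graph theorem and the uniform boundedness principle, $U_t=e^{itA}$ is bounded on $\Dc_H$, locally uniformly in $t$. Its orbits are continuous in $\Hc$, hence weakly continuous in the reflexive space $\Dc_H$. So $(U_t)$ is a strongly continuous group on $\Dc_H$. The domain $\mathcal E$ of its generator is invariant, dense in $\Dc_H$ and contained in $\Dc_H\cap\Dc_A$.

Identifying $\Dc_H\subset\Hc\subset\Dc_H^*$, we deduce from (c) that $i[B,A]$ extends to an operator:
\begin{equation}\label{def-K}
K\in\Lc(\Dc_H,\Dc_H^*),\qquad\nr K\leq2C\alpha .
\end{equation}
By duality $G_z(\e)$ extends to $\Dc_H^*$, and the norm of $\Pi G_z(\e)$ in $\Lc(\Dc_H^*,\Hc)$ is $\nr{G_z(\e)^*\Pi}_\Gamma$. For real $N\geq1$ we set $\Pi_N=\one_{[1,N]}(\jp A)$, and regard $\Pi_Ne^{\pm\e A}=e^{\pm\e A}\Pi_N$ as a bounded function of $A$.

\begin{proposition}\label{prop-formula}
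Let $M,N\geq1$ and $z\in\C_{I,+}$. The function $F_z(\e)=\Pi_Me^{\e A}G_z(\e)e^{-\e A}\Pi_N$ is of class $C^1$ from $[0,\e_0]$ to $\Lc(\Hc)$, and:
\begin{equation}\label{derivative}
F_z'(\e)=-\e\,\Pi_Me^{\e A}G_z(\e)KG_z(\e)e^{-\e A}\Pi_N .
\end{equation}
\end{proposition}

\begin{proof}
The operator $L=H-i\e B-z\in\Lc(\Dc_H,\Hc)$ is invertible and affine in $\e$, so $G=G_z(\e)$ is of class $C^1$ with $G'=iGBG$. Thus $F_z$ is $C^1$. The form $[L,A]$ extends to $S=-iB-\e K\in\Lc(\Dc_H,\Dc_H^*)$, and for $u,v\in\Dc_H$:
\[
\ip{LU_tu}{U_tv}-\ip{Lu}v=i\int_0^t\ip{SU_\tau u}{U_\tau v}\,d\tau .
\]
Indeed, this holds on $\mathcal E$ by differentiation, and then on $\Dc_H$ by density. Given $f,g\in\Dc_A$, we take $u=Gf$ and $v=U_{-t}G^*g$. The left-hand side becomes $\ip{U_tGf}g-\ip{GU_tf}g$. Dividing by $it$ and letting $t\to0$ gives:
\[
\ip{Gf}{Ag}-\ip{GAf}g=\ip{SGf}{G^*g}=-\ip{G'f}g-\e\ip{KGf}{G^*g}.
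\]
For $f=e^{-\e A}\Pi_N\varphi$ and $g=e^{\e A}\Pi_M\psi$, with $\varphi,\psi\in\Hc$, this is \eqref{derivative}.
\end{proof}

\subsection{Uniform estimates and boundary values}

We come to Royer's theorem.

\begin{theorem}\label{th-main}
Let $(A_h)$ be a conjugate family for $(H_h)$ on $J$ with bounds $(\alpha_h)$. Let $I\subset J$ be a compact interval, $s>\frac12$ and $0<\theta<\min\big(1,s-\frac12\big)$. There is $c\geq0$ such that for all $h\in\,]0,1]$ and $z,z'\in\C_{I,+}$:
\begin{gather}
\nr{\jp{A_h}^{-s}(H_h-z)^{-1}\jp{A_h}^{-s}}\leq\frac c{\alpha_h},\label{unif}\\
\nr{\jp{A_h}^{-s}\big((H_h-z)^{-1}-(H_h-z')^{-1}\big)\jp{A_h}^{-s}}\leq c\,\alpha_h^{-1-\theta}\abs{z-z'}^\theta .\label{holder}
\end{gather}
For every $E\in J$ the limit:
\begin{equation}\label{limit}
\lim_{\mu\to0^+}\jp{A_h}^{-s}(H_h-E-i\mu)^{-1}\jp{A_h}^{-s}
\end{equation}
exists in $\Lc(\Hc)$, and it is $\theta$-H\"older continuous in $E$ on compact subintervals of $J$.
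\end{theorem}

\begin{remark}
For every $s>\frac12$ the value $\theta=\frac{2s-1}{2s+1}$ is allowed, and then $1+\theta=\frac{4s}{2s+1}$. This gives the statement of \cite[theorem 2.3]{royer10}, including the case $s>1$, where the proof written there reduces to $s=1$ and so yields the exponent $\frac13$. The interval $I$ is called closed in \cite{royer10}, and is taken compact in the proof and in \cite{royer16}. Appendix \ref{sec-app} shows that it cannot be unbounded.
\end{remark}

\begin{proof}
For $M,N\geq1$ we set $\eta=\e_1/\max(M,N)$, where $\e_1\in\,]0,\e_0]$ is chosen in the first step. For $\e\in[0,\eta]$ the operators $e^{\pm\e A}\Pi_M$ and $e^{\pm\e A}\Pi_N$ have norm at most $e$. So \eqref{def-K} and \eqref{derivative} give, with $c$ independent of $\e_1$:
\begin{equation}\label{est-der}
\nr{F_z'(\e)}\leq c\,\alpha\e\nr{G_z(\e)^*\Pi_M}_\Gamma\nr{G_z(\e)\Pi_N}_\Gamma .
\end{equation}

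\smallskip\noindent{\bf 1.} Take $M=N$, and let $X=\max_{0\leq\e\leq\eta}\nr{\Pi_NG_z(\e)\Pi_N}$, which is finite by continuity. By \eqref{quad} and \eqref{est-der} we have $\nr{F_z'(\e)}\leq c(1+X)$ on $[0,\eta]$. With \eqref{apriori} at $\e=\eta$, this gives:
\[
X\leq e^2\max_{0\leq\e\leq\eta}\nr{F_z(\e)}\leq\frac c{\alpha\eta}+c\,\e_1(1+X).
\]
We fix $\e_1$ so that $c\,\e_1\leq\frac12$, and obtain $X\leq cN/\alpha$. Then \eqref{quad} reads:
\begin{equation}\label{key}
\nr{G_z(\e)\Pi_N}_\Gamma+\nr{G_z(\e)^*\Pi_N}_\Gamma\leq\frac c\alpha\sqrt{\frac N\e}\qquad\text{for }0<\e\leq\frac{\e_1}N .
\end{equation}

\smallskip\noindent{\bf 2.} For arbitrary $M,N\geq1$ we write:
\begin{equation}\label{formula}
\Pi_M(H-z)^{-1}\Pi_N=F_z(\eta)-\int_0^\eta F_z'(\e)\,d\e .
\end{equation}
By \eqref{key}, used with the smaller of $M$ and $N$, we have $\nr{F_z(\eta)}\leq c\sqrt{MN}/\alpha$. By \eqref{est-der} and \eqref{key}, the integrand obeys the same bound. Hence:
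\begin{equation}\label{block}
\nr{\Pi_M(H-z)^{-1}\Pi_N}\leq\frac c\alpha\,(MN)^{\frac12}.
\end{equation}

\smallskip\noindent{\bf 3.} Let $\delta=\abs{z-z'}/\alpha$ and $D(\e)=G_z(\e)-G_{z'}(\e)=(z-z')G_z(\e)G_{z'}(\e)$. These two expressions, with \eqref{apriori}, show that \eqref{key} holds for $D(\e)$ in place of $G_z(\e)$ with an extra factor $\min(1,\delta/\e)\leq(\delta/\e)^\theta$. Moreover:
\[
G_zKG_z-G_{z'}KG_{z'}=DKG_z+G_{z'}KD .
\]
We subtract the formulas \eqref{formula} for $z$ and $z'$, and estimate each term as in the previous step:
\begin{equation}\label{block-diff}
\begin{aligned}
\nr{\Pi_M\big((H-z)^{-1}-(H-z')^{-1}\big)\Pi_N}
&\leq\frac c\alpha\,(MN)^{\frac12}\,\delta^\theta\Big(\eta^{-\theta}+\int_0^\eta\e^{-\theta}\,d\e\Big)\\
&\leq\frac{c\,\delta^\theta}\alpha\,(MN)^{\frac12+\theta},
\end{aligned}
\end{equation}
since $\theta<1$.

\smallskip\noindent{\bf 4.} The spectral theorem gives $\jp A^{-s}=s\int_1^\infty\Pi_N\,N^{-s-1}\,dN$ in the weak sense. So for any bounded operator $R$:
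\[
\nr{\jp A^{-s}R\jp A^{-s}}\leq s^2\int_1^\infty\!\!\int_1^\infty\nr{\Pi_MR\,\Pi_N}\frac{dM\,dN}{(MN)^{s+1}} .
\]
As $s>\frac12+\theta$, \eqref{block} yields \eqref{unif} and \eqref{block-diff} yields \eqref{holder}. The limit \eqref{limit} exists by \eqref{holder} and the Cauchy criterion, and it inherits the estimate \eqref{holder}.
\end{proof}

\section{Estimates in Besov spaces}\label{sec-besov}

Let $\Omega_0=\,]-1,1[$ and $\Omega_j=\{t\in\R:2^{j-1}\leq\abs t<2^j\}$ for $j\geq1$. The Besov space $B_s(A)$ and its dual $B_s^*(A)$ have the norms:
\[
\nr u_{B_s(A)}=\sum_{j\geq0}2^{js}\nr{\one_{\Omega_j}(A)u},\qquad\nr u_{B_s^*(A)}=\sup_{j\geq0}2^{-js}\nr{\one_{\Omega_j}(A)u}.
\]
The block estimate \eqref{block} contains \cite[theorem 5.3]{royer10}:

\begin{theorem}
Let $(H_h)$, $(A_h)$ and $I$ be as in theorem \ref{th-main}, and $s\geq\frac12$. There is $c\geq0$ such that for all $h\in\,]0,1]$ and $z\in\C_{I,+}$:
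\[
\nr{(H_h-z)^{-1}}_{B_s(A_h)\to B_s^*(A_h)}\leq\frac c{\alpha_h}.
\]
\end{theorem}

\begin{proof}
Since $\jp t\leq2^{j+1}$ on $\Omega_j$, \eqref{block} gives:
\[
2^{-js}\nr{\one_{\Omega_j}(A)(H-z)^{-1}\one_{\Omega_k}(A)u}\leq\frac c\alpha\,2^{ks}\nr{\one_{\Omega_k}(A)u}.
\]
We sum over $k$ and take the supremum over $j$.
\end{proof}

\appendix

\section{Unbounded energy intervals}\label{sec-app}

The following example, which is not used above, shows that \eqref{unif} can fail when $I$ is closed but unbounded. On $L^2(\R)$ take $V=0$, $A=i\,d/dx$, and let $H_0$ be the multiplication by:
\[
p(x)=2x+\big(\sin^2x+\jp x^{-2}\big)^{\frac12}.
\]
Then $B_0=p'$, $\abs{p'-2}\leq\sqrt2$ and $\abs{p''}\leq c\jp x$. So definition \ref{def-conj}, and also that of \cite{royer10}, holds with $J=\R$ and $\alpha=\frac12$. Let $f\in C_0^\infty(\R)$ be equal to $1$ near $0$, and $f_n=f(\cdot-n\pi)$. The norm $\nr{\jp A^sf_n}$ does not depend on $n$, while for $\mu>0$:
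\[
\lim_{n\to\infty}\ip{(H_0-2n\pi-i\mu)^{-1}f_n}{f_n}=\int_\R\frac{\abs{f(x)}^2}{2x+\abs{\sin x}-i\mu}\,dx .
\]
The function $2x+\abs{\sin x}$ is $3x+O(x^3)$ to the right of $0$ and $x+O(x^3)$ to the left. The real part of the integral is therefore $\frac23\log\mu+O(1)$ as $\mu\to0^+$, and \eqref{unif} is false for $I=\R$.

\end{document}
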